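\documentclass[a4paper]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}

\newcommand{\sfD}{\mathsf D}
\newcommand{\sing}{\mathsf{D}_{\mathrm{sg}}(A)}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\GP}{\operatorname{GP}}
\newcommand{\uGproj}{\operatorname{\underline{Gproj}}}
\newcommand{\uGProj}{\operatorname{\underline{GProj}}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
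\newcommand{\mcV}{\mathcal{V}}
\newcommand{\bsr}{\boldsymbol{r}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gam}{\varGamma}
\newcommand{\Si}{\Sigma}

\title[Local duality via the diagonal]{Local duality for Gorenstein algebras\\ via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the local duality theorem of Benson, Iyengar, Krause, and Pevtsova for finite dimensional Gorenstein algebras. It treats all primes at once, and rests on the Auslander-Reiten formula and the fact that the diagonal of a rational function field is cut out by a regular sequence. An example shows that the theorem needs a finiteness hypothesis missing from its original formulation. It is proved here under a hypothesis that is both necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is Serre duality in localisations of the bounded derived category $\sfD:=\sfD^{\mathrm b}(\operatorname{mod}A)$ of a Gorenstein algebra $A$. Thus $A$ is a finite dimensional algebra over a field $k$ whose self-injective dimension is finite on either side. We write $J$ for its radical and $\nu:=\Hom_k(A,k)\otimes^{\mathbf L}_A-$ for the Nakayama functor. The latter is an autoequivalence of $\sfD$ and, by work of Happel~\cite{Happel}, a Serre functor on the perfect complexes. Benson, Iyengar, Krause, and Pevtsova~\cite{BIKP} found a local version of this duality, with localisation taken over Hochschild cohomology.

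The following data are fixed throughout: a finitely generated graded subalgebra $R$ of $\HH^*(A/k)$ with $R^0=k$, and a homogeneous prime $\fp$ of $R$ different from $R^{\geqslant1}$. Let $d$ be the Krull dimension of $R/\fp$, and $I(\fp)$ the graded injective hull of $R/\fp$. The category $\gamma_\fp(\sfD)$ has as objects those $X\in\sfD$ for which $\Hom^*_\sfD(X,X)_\fp$ is $\fp$-torsion, and as graded morphisms the modules $\Hom^*_\sfD(X,Y)_\fp$. The functor on it induced by $\nu$ is denoted $\nu_\fp$.

\begin{theorem}
\label{thm:main1}
The following conditions are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item The $R_\fp$-module $\Hom^*_{\gamma_\fp(\sfD)}(X,Y)$ has finite length for all $X,Y$ in $\gamma_\fp(\sfD)$.
\item There are isomorphisms, natural in $X,Y\in\gamma_\fp(\sfD)$,
\[
\Hom_{R_\fp}(\Hom^*_{\gamma_\fp(\sfD)}(X,Y),I(\fp))\cong\Hom_{\gamma_\fp(\sfD)}(Y,\Si^{-d}\nu_\fp X)\,.
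\]
\end{enumerate}
\end{theorem}

The main result of \cite{BIKP} allows infinite dimensional modules. It takes place in the stable category $\uGProj A$ of Gorenstein projective modules, and involves the Gorenstein projective approximation $\GP$ and the local cohomology functor $\gam_\fp$. These are recalled in Sections~\ref{sec:algebras} and~\ref{sec:localisation}.

\begin{theorem}
\label{thm:main2}
The following conditions are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item The $R_\fp$-module $\Ext^*_A(A/J,A/J)_\fp$ is finitely generated.
\item There are isomorphisms
\[
\Hom_R(\Ext^*_A(X,Y),I(\fp))\cong\uHom_A(Y,\Omega^d\gam_\fp\GP\nu X)\,,
\]
natural in $X,Y\in\uGProj A$, where $X$ is finite dimensional and $Y$ is arbitrary.
\end{enumerate}
\end{theorem}

In \cite[Theorems~1.1 and 1.2]{BIKP} the statements (2) are asserted unconditionally. In that generality they are false. For the Klein four group over $\mathbb F_2$, with $R=k[x]$ inside the cohomology ring $k[x,y]$ and $X=Y=k$, the left hand sides are uncountable and the right hand sides are countable; see Example~\ref{ex:false}. So some hypothesis has to be added, and the theorems above establish each duality for exactly those triples $(A,R,\fp)$ for which it is true. Both conditions (1) hold at every prime when $\Ext^*_A(A/J,A/J)$ is finitely generated over $R$, which is the usual condition (Fg).

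Here is the idea of the proof. The ring $R_\fp$ contains a field $K$ of rational functions in $d-1$ variables, and on modules of finite length Matlis duality is $K$-linear duality. The kernel of the multiplication map $K\otimes_kK\to K$ is generated by a regular sequence. For a $\fp$-local module $Y$, the Koszul object $V$ of $K\otimes_kY$ on this sequence therefore computes morphisms into $Y$, and also morphisms out of $\Si^{d-1}Y$. If the cohomology of $Y$ has finite length, then $V$ is stably finite dimensional over $K$, and the Auslander-Reiten formula for $V$ is the duality we want. This argument occupies Sections~\ref{sec:base-change} and~\ref{sec:Gorenstein}. Section~\ref{sec:examples} is needed only for the implications (2)$\Rightarrow$(1).

For finite groups, local duality is due to Benson and Greenlees~\cite{BG}; see also Benson~\cite{Benson}, and \cite{BCHV} for ring spectra. The proof in \cite{BIKP} follows the one for finite group schemes in \cite{BIKP19}: it treats closed points first, and then reduces to that case. The reduction needs a suitable closed point of $\operatorname{Proj}(K\otimes_kR)$ over $\fp$ \cite[Theorem~7.7]{BIKP18}, a formula recovering $\gam_\fp$ from local cohomology at that point \cite[Theorem~4.5]{BIKP}, which builds on \cite[Theorem~8.8]{BIKP18}, and a comparison of injective hulls along $R\to K\otimes_kR$. None of these steps occurs below. We do owe to those papers the idea of extending scalars to $K$ and applying Auslander-Reiten duality there, and our $V$ is a localised form of their Koszul object. For compact $\fp$-local $\fp$-torsion modules over a finite group scheme, its finite dimensionality is in \cite[\S3]{BIKP19}. Using the Koszul complex of the diagonal in both variances is a classical device in Grothendieck duality; compare \cite[III.7]{Hartshorne}. No result of \cite{BIKP18,BIKP19,BIKP} is assumed.

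\section{Gorenstein algebras}
\label{sec:algebras}

We fix notation and prove two facts about modules. Both will be applied to an extension of scalars of $A$. Set $D:=\Hom_k(-,k)$.

\subsection*{Gorenstein projective modules}
These are the $A$-modules $X$ such that $\Ext^{\geqslant1}_A(X,Q)=0$ for all projective $Q$. Their stable category $\uGProj A$ is triangulated, with suspension $\Si=\Omega^{-1}$, and $\uGproj A$ denotes the full subcategory of finite dimensional modules. Put $\uHom^*_A(X,Y):=\bigoplus_{i\in\mathbb Z}\uHom_A(X,\Si^iY)$. The following facts are standard; general references are \cite{Buchweitz,EJ}.

\begin{enumerate}[\quad\rm(a)]
\item Each finite dimensional module $M$ is the quotient of a finite dimensional Gorenstein projective module $\GP M$ by a submodule of finite projective dimension. The natural functor from $\uGproj A$ to the singularity category $\sing:=\sfD/\sfD^{\mathrm b}(\operatorname{proj}A)$ is an equivalence \cite[Theorem~4.4.1]{Buchweitz}.
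\item The category $\uGProj A$ is compactly generated, and its compact objects are the direct summands of objects in $\uGproj A$ \cite[Theorem~4.1]{Chen}.
\item A Gorenstein projective module $X$ is the cokernel of $P_1\to P_0$ in a \emph{complete resolution}: an acyclic complex $P$ of projectives with $\Hom_A(P,Q)$ acyclic for all projective $Q$. The $P_i$ can be taken finite dimensional if $X$ is. The Tate cohomology $\tExt^i_A(X,M):=H^i\Hom_A(P,M)$ vanishes if $M$ has finite projective dimension, in particular if $M$ is injective. It equals $\Ext^i_A(X,M)$ for $i\ge1$, and $\uHom_A(X,\Si^iM)$ when $M$ is Gorenstein projective.
\end{enumerate}
By (a), the module
\[
G:=\GP(A/J)
\]
generates $\uGproj A$ as a thick subcategory.

\subsection*{Auslander-Reiten duality}
For $X$ in $\uGproj A$ the complex $\nu X$ is the module $DA\otimes_AX\cong D\Hom_A(X,A)$. Set
\[
FX:=\Omega\GP\nu X\,.
\]
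The functor $F$ corresponds under (a) to $\Si^{-1}\nu$, so it is an autoequivalence of $\uGproj A$. The next result is a form of the Auslander-Reiten formula; compare \cite[Proposition~2.7 and Theorem~2.8]{BIKP}.

\begin{proposition}
\label{pr:AR}
For $X\in\uGproj A$ and $Y\in\uGProj A$ one has a natural isomorphism $D\uHom_A(X,Y)\cong\uHom_A(Y,FX)$.
\end{proposition}

\begin{proof}
Let $P$ be a complete resolution of $X$ by finite dimensional projectives. Then $\nu P=D\Hom_A(P,A)$ is an acyclic complex of injectives, and it yields an exact sequence $0\to N\to\nu P_1\to\nu P_0\to\nu X\to0$. One gets
\begin{align*}
D\uHom_A(X,Y)&\cong H_0\Hom_A(Y,\nu P)\\
&\cong\Ext^1_A(Y,N)\\
&\cong\tExt^{-1}_A(Y,\nu X)\\
&\cong\uHom_A(Y,\Omega\GP\nu X)\,.
\end{align*}
The first step uses $D\Hom_A(P,Y)\cong\Hom_A(Y,\nu P)$, and the second uses that $\nu P_{\leqslant1}$ is an injective resolution of $N$. The other two follow from (c) and the long exact sequence in Tate cohomology.
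\end{proof}

\begin{lemma}
\label{le:finite}
Let $V\in\uGProj A$. If $\uHom^i_A(G,V)$ is finite dimensional for each $i$, then $V$ is isomorphic to an object of $\uGproj A$.
\end{lemma}

\begin{proof}
Choose $C\in\uGproj A$ with $FC\cong\Si G$. As $G$ generates $\uGproj A$, the space $\uHom_A(C,V)$ is finite dimensional. Let $P\to V$ be a projective cover and $W\subseteq JP$ its kernel. Then
\[
\Hom_A(W,A/J)\cong\Ext^1_A(V,A/J)\cong\uHom_A(V,\Si G)\cong D\uHom_A(C,V)\,.
\]
Hence $W/JW$ is finite dimensional. So is $W$, since $J$ is nilpotent, and $V\cong\Si W$.
\end{proof}

\section{Cohomology and localisation}
\label{sec:localisation}

This section sets up the terms in which the theorems are stated, and introduces the field $K$. Modules over $R$ are graded, and elements, ideals and localisations are homogeneous. We write $\Hom_R$ for maps of degree zero and $\Hom_R^*$ for the graded module of maps of all degrees. A module is \emph{$\fp$-torsion} if each of its elements is killed by a power of $\fp$.

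\subsection*{Local objects and torsion objects}
Hochschild cohomology acts centrally on $\sfD$, $\sing$ and $\uGProj A$, compatibly with the functors between them. Thus each $r\in R$ gives morphisms $r\colon Y\to\Si^{|r|}Y$ that commute, up to the usual sign, with all graded morphisms. An object $Y$ in $\uGProj A$ is \emph{$\fp$-local} if every $r\notin\fp$ is invertible on $Y$. It is \emph{$\fp$-torsion} if $\uHom^*_A(C,Y)$ is $\fp$-torsion for all compact $C$. Each property defines a localising subcategory. We need two facts from \cite[\S4]{BIK08} and \cite[Proposition~2.7]{BIK11}.

\begin{enumerate}[\quad\rm(i)]
\item The inclusion of the $\fp$-local objects has an exact left adjoint $Y\mapsto Y_\fp$, and $Y\to Y_\fp$ induces $\uHom^*_A(C,Y)_\fp\cong\uHom^*_A(C,Y_\fp)$ for compact $C$.
\item The localising subcategory of $\fp$-torsion objects is generated by the compact objects of $\uGProj A$ that it contains. Its inclusion has an exact right adjoint $\gam_{\mcV(\fp)}$.
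\end{enumerate}
By definition, $\gam_\fp Y:=\gam_{\mcV(\fp)}(Y_\fp)$.

The \emph{Koszul object} $\kos Cr$ is the cone of $r\colon\Si^{-|r|}C\to C$, and for a finite sequence $\bsr$ one defines $\kos C\bsr$ by iteration. The long exact sequences show that each term of $\bsr$ is nilpotent on $\kos C\bsr$. So this object is $\fp$-torsion if $\bsr$ generates a power of $\fp$.

\subsection*{Tate cohomology}
Since $\fp$ misses an element of positive degree, localisation at $\fp$ kills every $R$-module that vanishes in high degrees. For Gorenstein projective modules $X,Y$ one thus has
\begin{equation}
\label{eq:tate}
\Ext^*_A(X,Y)_\fp\cong\uHom^*_A(X,Y)_\fp\,.
\end{equation}
For $X,Y\in\sfD$ the map $\Hom^i_\sfD(X,Y)\to\Hom^i_{\sing}(X,Y)$ is bijective for $i\gg0$ \cite[\S6.3]{Buchweitz}. We may therefore take the objects of $\gamma_\fp(\sfD)$ in $\uGproj A$, and then
\begin{equation}
\label{eq:gamma}
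\Hom^*_{\gamma_\fp(\sfD)}(X,Y)=\uHom^*_A(X,Y)_\fp\qquad\text{and}\qquad\Si^{-d}\nu_\fp X=\Omega^{d-1}FX\,.
\end{equation}
Note that $F$ does pass to this category: by the naturality in Proposition~\ref{pr:AR}, it carries the morphism $r$ on $X$ to a morphism isomorphic to $r$ on $FX$. Also, condition (1) in Theorem~\ref{thm:main2} says that $\uHom^*_A(G,G)_\fp$ is finitely generated over $R_\fp$. As this ring is noetherian, the same then holds for any two compact objects.

\subsection*{Matlis duality}
Set $n:=d-1$, and let $k(\fp)$ be the graded residue field of $R_\fp$. Its degree zero part $k(\fp)^0$ is a finitely generated field of transcendence degree $n$ over $k$. Lift a transcendence basis to elements $t_1,\dots,t_n$ in the commutative local ring $R_\fp^0$. Nonzero polynomials in the $t_i$ are units, so we obtain a subfield
\[
K:=k(t_1,\dots,t_n)\subseteq R_\fp^0
\]
over which $k(\fp)^0$ is finite. In particular, an $R_\fp$-module of finite length is finite dimensional over $K$ in each degree. Recall that $I(\fp)$ is a $\fp$-torsion $R_\fp$-module with socle $k(\fp)$. The following lemma is well known; see \cite[Appendix~A]{BIKP19} for variants.

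\begin{lemma}
\label{le:matlis}
For $R_\fp$-modules $M$ there is a natural map
\[
\Hom_R(M,I(\fp))\lra\Hom_K(M^0,K)\,,
\]
and it is bijective when $M$ has finite length.
\end{lemma}

\begin{proof}
Compose with a $K$-linear form $\lambda\colon I(\fp)^0\to K$ that is nonzero on $k(\fp)^0$. Both sides are exact in $M$, so it suffices to treat the shifts of $k(\fp)$. For these the claim is that the pairing $k(\fp)^{-i}\times k(\fp)^i\to K$ given by $\lambda(ab)$ is perfect. This holds because nonzero homogeneous elements of $k(\fp)$ are invertible.
\end{proof}

\section{Base change and the diagonal}
\label{sec:base-change}

Write $(-)_K$ for $K\otimes_k-$. The $K$-algebra $A_K$ is Gorenstein. Extension of scalars is exact and preserves projectives, Gorenstein projectives and the Nakayama functor; hence $F(X_K)\cong(FX)_K$, naturally in $X\in\uGproj A$. Since $K/k$ is purely transcendental, $(A/J)_K$ is semisimple, so $G_K$ plays the role of $G$ for $A_K$. Restriction of scalars also preserves projectives, so the usual adjunction gives
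\begin{equation}
\label{eq:adjunction}
\uHom^*_{A_K}(X_K,Y_K)\cong\uHom^*_A(X,K\otimes_kY)\qquad\text{for $X,Y\in\uGProj A$.}
\end{equation}

The ring $R$ acts on $\uGProj A_K$ through $\HH^*(A/k)\to\HH^*(A_K/K)$, and $(-)_K$ is $R$-linear. On the triangulated subcategory of $\fp$-local objects in $\uGProj A_K$, the field $K$ thus acts twice: by scalars, and as a subfield of $R_\fp^0$. Taken in this order, these define a central action of $B:=K\otimes_kK$. Set
\[
\delta_i:=t_i\otimes1-1\otimes t_i\qquad\text{and}\qquad B_i:=B/(\delta_1,\dots,\delta_i)\,.
\]
The ring $B$ is a localisation of the polynomial ring over $1\otimes K$ in the variables $\delta_1,\dots,\delta_n$. So multiplication identifies $B_n$ with $K$, and there are exact sequences
\begin{equation}
\label{eq:regular}
0\lra B_{i-1}\xra{\ \delta_i\ }B_{i-1}\lra B_i\lra0\qquad\text{for $1\le i\le n$.}
\end{equation}

\begin{lemma}
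\label{le:diagonal}
Let $X,Y\in\uGProj A$, with $Y$ being $\fp$-local, and consider the $B$-module $M:=\uHom^*_{A_K}(X_K,Y_K)$. Each $\delta_i$ is injective on $M/(\delta_1,\dots,\delta_{i-1})M$, and $f\mapsto f_K$ induces a bijection
\[
\uHom^*_A(X,Y)\xra{\ \sim\ }M/(\delta_1,\dots,\delta_n)M\,.
\]
\end{lemma}

\begin{proof}
The field $K\subseteq R_\fp^0$ acts on the object $Y$. For a $K$-vector space $E$, let $E\otimes_KY$ be the object of $\uGProj A$ that represents $\Hom_K(E,\uHom_A(Y,-))$; it is a coproduct of copies of $Y$, indexed by a basis of $E$. The functor
\[
\Phi(E):=\uHom^*_A(X,E\otimes_KY)
\]
is additive, and hence exact, because exact sequences of vector spaces split.

View $B$ as a vector space over $1\otimes K$. Both $B\otimes_KY$ and $K\otimes_kY$ represent $\Hom_k(K,\uHom_A(Y,-))$, so they are isomorphic, compatibly with the actions of $B$. Thus \eqref{eq:adjunction} gives $\Phi(B)\cong M$ as $B$-modules. Applying $\Phi$ to \eqref{eq:regular} proves the first assertion and identifies $\Phi(B_i)$ with $M/(\delta_1,\dots,\delta_i)M$. The map $f\mapsto f_K$ is induced by the inclusion $1\otimes K\to B$, whose composite with $B\to B_n$ is bijective.
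\end{proof}

\begin{construction}
\label{con:V}
Let $Y\in\uGProj A$ be $\fp$-local. Starting with $V_0:=Y_K$, choose exact triangles of $\fp$-local objects in $\uGProj A_K$
\[
V_{i-1}\xra{\ \delta_i\ }V_{i-1}\lra V_i\lra\Si V_{i-1}\qquad\text{for $1\le i\le n$,}
\]
and set $V:=V_n$. Composing the second maps, respectively the third maps, gives
\[
u\colon Y_K\lra V\qquad\text{and}\qquad v\colon V\lra\Si^nY_K\,.
\]
Let $h\colon Y\to Y'$ be a morphism of $\fp$-local objects, and let $V',u',v'$ be chosen for $Y'$. Completing morphisms of triangles one at a time yields some $\tilde h\colon V\to V'$ with
\begin{equation}
\label{eq:lift}
\tilde h\circ u=u'\circ h_K\qquad\text{and}\qquad v'\circ\tilde h=\Si^nh_K\circ v\,.
\end{equation}
\end{construction}

\begin{proposition}
\label{pr:V}
Let $X,Z\in\uGProj A$, with $Z$ being $\fp$-local. The maps
\begin{alignat*}{2}
\alpha&\colon\uHom_A(X,Y)\lra\uHom_{A_K}(X_K,V)\,,&\qquad f&\mapsto u\circ f_K\,,\\
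\beta&\colon\uHom_A(\Si^nY,Z)\lra\uHom_{A_K}(V,Z_K)\,,&\qquad g&\mapsto g_K\circ v\,,
\end{alignat*}
are bijective, and $K$-linear for the action by scalars on their targets.
\end{proposition}

\begin{proof}
Apply $\uHom^*_{A_K}(X_K,-)$ and $\uHom^*_{A_K}(-,Z_K)$ to the triangles above. By Lemma~\ref{le:diagonal} and induction on $i$, the map $\delta_i$ is injective in both long exact sequences, and they yield
\begin{align*}
\uHom^*_{A_K}(X_K,V_i)&\cong B_i\otimes_B\uHom^*_{A_K}(X_K,Y_K)\,,\\
\uHom^*_{A_K}(V_i,Z_K)&\cong B_i\otimes_B\uHom^*_{A_K}(\Si^iY_K,Z_K)\,.
\end{align*}
Now take $i=n$ and use the bijection in the lemma. As for linearity, the two actions of $K$ coincide on any $B_n$-module.
\end{proof}

\section{The Gorenstein property}
\label{sec:Gorenstein}

Both dualities come from the next result, which needs no finiteness hypothesis on the cohomology of $A$.

\begin{theorem}
\label{thm:theta}
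For $X\in\uGproj A$ and $\fp$-local $Y\in\uGProj A$ there is a map
\[
\theta\colon\Hom_R(\uHom^*_A(X,Y),I(\fp))\lra\uHom_A(Y,\Omega^{d-1}(FX)_\fp)\,,
\]
natural in $X$ and $Y$. It is bijective if $\uHom^*_A(G,Y)$ has finite length over $R_\fp$.
\end{theorem}

\begin{proof}
Set $Z:=FX$ and take $V$ from Construction~\ref{con:V}. Define $\theta$ as the composite
\begin{align*}
\Hom_R(\uHom^*_A(X,Y),I(\fp))
&\to\Hom_K(\uHom_A(X,Y),K)\\
&\cong\Hom_K(\uHom_{A_K}(X_K,V),K)\\
&\cong\uHom_{A_K}(V,Z_K)\\
&\to\uHom_{A_K}(V,(Z_\fp)_K)\\
&\cong\uHom_A(\Si^nY,Z_\fp)\,.
\end{align*}
The five maps are given, in order, by Lemma~\ref{le:matlis}, by $\alpha$, by Proposition~\ref{pr:AR} for the $K$-algebra $A_K$, by the morphism $Z\to Z_\fp$, and by $\beta$. Each is natural in $X$. Given $h\colon Y\to Y'$, each commutes with the maps induced by $h$ and $\tilde h$, because of \eqref{eq:lift}. So $\theta$ is natural in $Y$.

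Suppose $\uHom^*_A(G,Y)$ has finite length. Then so does $\uHom^*_A(X,Y)$, and the first map is bijective. To see that the fourth is bijective, let $W$ be the cone of $Z\to Z_\fp$; we show that $\uHom^*_{A_K}(V,W_K)=0$. By \eqref{eq:adjunction} and the compactness of $G$,
\[
\uHom^*_{A_K}(G_K,W_K)_\fp\cong K\otimes_k\uHom^*_A(G,W)_\fp=0\,.
\]
Applying $\alpha$ to the shifts of $G$ shows that each $\uHom^i_{A_K}(G_K,V)$ is finite dimensional over $K$. By Lemma~\ref{le:finite} for $A_K$, the object $V$ lies in the thick subcategory generated by $G_K$. Hence $\uHom^*_{A_K}(V,W_K)_\fp=0$. As $V$ is $\fp$-local, this module equals $\uHom^*_{A_K}(V,W_K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}, \textup{(1)$\Rightarrow$(2)}]
Fix $X\in\uGproj A$. By Brown representability \cite[Theorem~3.1]{Neeman}, a cohomological functor on $\uGProj A$ that takes coproducts to products is representable. So there is an object $T$, functorial in $X$, with
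\[
\uHom_A(-,T)\cong\Hom_R(\uHom^*_A(X,-),I(\fp))\cong\Hom_R(\Ext^*_A(X,-),I(\fp))\,,
\]
where the second isomorphism is from \eqref{eq:tate}. The object $T$ is $\fp$-local because $I(\fp)$ is. It is also $\fp$-torsion. Indeed, for compact $C$ the $R_\fp$-module $\uHom^*_A(X,C)_\fp$ is finitely generated, by (1), so every map from it to $I(\fp)$ is killed by a power of $\fp$.

By Yoneda's lemma for the category of $\fp$-local objects, $\theta$ is induced by a morphism
\[
\eta\colon T\lra\Omega^{d-1}(FX)_\fp\,,
\]
natural in $X$. Let $C$ be compact and $\fp$-torsion. Then $\uHom^*_A(G,C_\fp)$ is finitely generated and $\fp$-torsion, so it has finite length. Theorem~\ref{thm:theta} shows that $\uHom_A(C_\fp,\eta)$, which identifies with $\uHom_A(C,\eta)$, is bijective. Such $C$ generate the $\fp$-torsion objects, so $\gam_{\mcV(\fp)}\eta$ is invertible. Therefore
\[
T\cong\gam_{\mcV(\fp)}T\cong\Omega^{d-1}\gam_\fp FX\cong\Omega^d\gam_\fp\GP\nu X\,.\qedhere
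\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}, \textup{(1)$\Rightarrow$(2)}]
We use the description \eqref{eq:gamma}. Let $X,Y$ be in $\gamma_\fp(\sfD)$, and let $\bsr$ generate a power of $\fp$ that kills $\uHom^*_A(Y,Y)_\fp$. Each term of $\bsr$ acts as zero on $\uHom^*_A(-,Y)_\fp$, so $\uHom^*_A(G,Y)_\fp$ is a quotient of $\uHom^*_A(\kos G\bsr,Y)_\fp$. The latter has finite length by (1), since $\kos G\bsr$ is in $\gamma_\fp(\sfD)$. Thus Theorem~\ref{thm:theta} applies to $Y_\fp$ and gives
\[
\Hom_{R_\fp}(\uHom^*_A(X,Y)_\fp,I(\fp))\cong\uHom_A(Y_\fp,\Omega^{d-1}(FX)_\fp)\,.
\]
The right hand side is the degree zero part of $\uHom^*_A(Y,\Omega^{d-1}FX)_\fp$, as required. This isomorphism is natural for morphisms in $\uGproj A$. It is then natural on $\gamma_\fp(\sfD)$, where each morphism is a fraction $s^{-1}f$ of such morphisms.
\end{proof}

\section{The finiteness conditions and examples}
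\label{sec:examples}

It remains to see that the conditions (1) cannot be weakened. For an $R_\fp$-module $M$ set $M^\vee:=\Hom^*_R(M,I(\fp))$. This vanishes only if $M=0$, and $(M/\fp M)^\vee$ is the submodule of $M^\vee$ killed by $\fp$.

\begin{lemma}
\label{le:dual}
Let $M$ be an $R_\fp$-module.
\begin{enumerate}[\quad\rm(1)]
\item If $M^\vee$ is countably generated, then $M/\fp M$ is finitely generated.
\item If $M^\vee$ is $\fp$-torsion and $M/\fp M$ is finitely generated, then $M$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $M/\fp M$ is a direct sum of shifts of $k(\fp)$. There are only finitely many shifts up to isomorphism, for $k(\fp)$ has a unit of positive degree. If the sum were infinite, some component of $(M/\fp M)^\vee$ would contain an infinite product of copies of $k(\fp)^0$, and so have uncountable dimension. But submodules of $M^\vee$ are countably generated, since $R_\fp$ is noetherian.

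(2) Choose a finitely generated submodule $M'\subseteq M$ such that $Q:=M/M'$ satisfies $Q=\fp Q$. Then $Q^\vee\subseteq M^\vee$ is $\fp$-torsion and has no nonzero element killed by $\fp$. So $Q^\vee=0$, and $M=M'$.
\end{proof}

Two observations are used below. For compact $X,Y$ the space $\uHom^*_A(X,Y)$ has countable dimension over $k$, so its localisation is countably generated over $R_\fp$. Moreover, an isomorphism natural in $Y$ commutes with the morphisms $r\colon Y\to\Si^{|r|}Y$. Summed over the shifts of $Y$, it therefore respects the action of $R$, up to signs that do not affect graded submodules.

\begin{proof}[Proof of Theorem~\ref{thm:main1}, \textup{(2)$\Rightarrow$(1)}]
The module $M:=\Hom^*_{\gamma_\fp(\sfD)}(X,Y)$ is killed by a power of $\fp$, and $M^\vee$ is countably generated, by (2) and \eqref{eq:gamma}. By Lemma~\ref{le:dual} the module $M$ is finitely generated, so it has finite length.
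\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}, \textup{(2)$\Rightarrow$(1)}]
Let $r_1,\dots,r_m$ generate $\fp$. Set $C_0:=G$ and $C_j:=\kos{C_{j-1}}{r_j}$, and put $M_j:=\uHom^*_A(G,C_j)_\fp$. Condition (2) and \eqref{eq:tate} give
\[
M_j^\vee\cong\uHom^*_A(C_j,\Omega^{d-1}\gam_\fp FG)\,,
\]
so each $M_j^\vee$ is $\fp$-torsion. Since $C_m$ is $\fp$-torsion, $M_m^\vee\cong\uHom^*_A(C_m,\Omega^{d-1}FG)_\fp$, which is countably generated. Hence $M_m$ is finitely generated, by Lemma~\ref{le:dual}. Now $M_{j-1}/r_jM_{j-1}$ embeds in $M_j$, so part (2) of that lemma and descending induction show that $M_0$ is finitely generated.
\end{proof}

In both examples below $k=\mathbb F_2$ and $A$ is the group algebra of the Klein four group. This algebra is symmetric, so all modules are Gorenstein projective and $\GP\nu$ is the identity. The ring $\Ext^*_A(k,k)=k[x,y]$, with $x,y$ of degree one, is a subalgebra of $\HH^*(A/k)$ and acts by cup products.

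\begin{example}
\label{ex:false}
Take $R=k[x]$ and $\fp=0$. These satisfy all the hypotheses in \cite{BIKP}. One has $d=1$ and $I(\fp)=R_\fp=k[x^{\pm1}]$. Every object is $\fp$-torsion, so $\gam_\fp=(-)_\fp$. For $X=Y=k$, the left hand side of the isomorphism in either theorem is
\[
\Hom_{k[x]}(k[x,y],k[x^{\pm1}])\cong\prod_{j\geqslant0}k\,.
\]
The right hand side is the component of degree $-1$ in $k[x^{\pm1},y]$, namely
\[
\bigoplus_{j\geqslant0}k\,x^{-j-1}y^j\,.
\]
The first set is uncountable and the second is countable, so there is no bijection between them.

Here $\fp$ is a closed point. The step that fails in the proof of \cite[Theorem~5.1]{BIKP} is the identification of $\uHom_A(Y,\gam_\fp FX)$ with $\uHom_A(Y,FX)$ for $Y$ that is $\fp$-local and $\fp$-torsion. For $X=k$ and $Y=k_\fp$ these are again a countable and an uncountable set.
\end{example}

\begin{example}
Take $R=k[x,xy]$. The module $k[x,y]$ is not finitely generated over $R$, so (Fg) fails for $R$. Yet at $\fp=0$ one has $k[x,y]_\fp=R_\fp$, and both dualities hold.

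At $\fp=xR$ the element $xy$ is inverted, so $x$ is invertible on all localised morphism modules. As $x\in\fp$, it follows that $\gamma_\fp(\sfD)=0$, and the conditions in Theorem~\ref{thm:main1} hold trivially. On the other hand, the nonzero module $k[x,y]_\fp$ is not finitely generated over $R_\fp$, by Nakayama's lemma. So the conditions in Theorem~\ref{thm:main2} fail, and the two theorems do require different hypotheses.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCHV}
T.~Barthel, N.~Castellana, D.~Heard, and G.~Valenzuela, \emph{Local Gorenstein duality for cochains on spaces}, arXiv:2001.02580.

\bibitem{Benson}
D.~J. Benson, \emph{Idempotent $kG$-modules with injective cohomology}, J. Pure Appl. Algebra \textbf{212} (2008), 1744--1746.

\bibitem{BG}
D.~J. Benson and J.~P.~C. Greenlees, \emph{Localization and duality in topology and modular representation theory}, J. Pure Appl. Algebra \textbf{212} (2008), 1716--1743.

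\bibitem{BIK08}
D.~J. Benson, S.~B. Iyengar, and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 573--619.

\bibitem{BIK11}
D.~J. Benson, S.~B. Iyengar, and H.~Krause, \emph{Stratifying triangulated categories}, J. Topol. \textbf{4} (2011), 641--666.

\bibitem{BIKP18}
D.~J. Benson, S.~B. Iyengar, H.~Krause, and J.~Pevtsova, \emph{Stratification for module categories of finite group schemes}, J. Amer. Math. Soc. \textbf{31} (2018), 265--302.

\bibitem{BIKP19}
D.~J. Benson, S.~B. Iyengar, H.~Krause, and J.~Pevtsova, \emph{Local duality for representations of finite group schemes}, Compos. Math. \textbf{155} (2019), 424--453.

\bibitem{BIKP}
D.~J. Benson, S.~B. Iyengar, H.~Krause, and J.~Pevtsova, \emph{Local duality for the singularity category of a finite dimensional Gorenstein algebra}, Nagoya Math. J. \textbf{244} (2021), 1--24. Statements and numbering are quoted from arXiv:1905.01506.

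\bibitem{Buchweitz}
R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr., vol.~262, Amer. Math. Soc., 2021.

\bibitem{Chen}
X.-W. Chen, \emph{Relative singularity categories and Gorenstein-projective modules}, Math. Nachr. \textbf{284} (2011), 199--212.

\bibitem{EJ}
E.~E. Enochs and O.~M.~G. Jenda, \emph{Relative homological algebra}, de Gruyter Exp. Math., vol.~30, de Gruyter, 2000.

\bibitem{Happel}
D.~Happel, \emph{On the derived category of a finite-dimensional algebra}, Comment. Math. Helv. \textbf{62} (1987), 339--389.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math., vol.~20, Springer, 1966.

\bibitem{Neeman}
A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\end{thebibliography}

\end{document}
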